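\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\res}{\operatorname{Res}}

\title{\bf Short proofs for two constructions of grading-restricted vertex (super)algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that generating fields with
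rational and commutative products determine a unique grading-restricted
vertex (super)algebra, whose vertex operators are given by a residue
formula. Once the poles are cleared, the vertex operators are Taylor
coefficients, and rationality, commutativity and associativity all follow
from one factorization identity. We then shorten the proof of Huang's
second construction, making explicit a convergence assumption that enters
the original proof through a quoted result.
\end{abstract}

\section{Introduction}

The vertex (super)algebras of two-dimensional conformal field theory are
seldom presented by listing all their vertex operators. One starts from a
few fields, or from a smaller algebra and a module, and appeals to an
existence theorem. Huang proved two such theorems in \cite{H3}. The first,
\cite[Theorem 3.5]{H3}, says that generating fields with rational and
commutative products determine a unique grading-restricted vertex
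(super)algebra, and it gives the vertex operators as iterated residues.
The second, \cite[Theorem 4.1]{H3}, makes the direct sum of an algebra and
a suitable self-dual module into an algebra or superalgebra. Our main
concern is the first.

The proofs of the first theorem known to us are of two kinds. Those of the
first kind go back to \cite{FKRW}, \cite{MP} and \cite{L1} (see also
\cite{K}). They introduce binary products of fields and use Dong's lemma
to show that the closure of the generators under these products is local.
The shortest version we know is that of De Sole and Kac
\cite[Section 1.2]{DK}. It yields the locality axiom. Associativity is then
a further theorem, and the residue formula needs its extension to products
of many fields. The second kind is Huang's own. It starts from the residue
formula and checks the axioms by interchanging residues with infinite sums
and enlarging domains of convergence.

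In this paper we avoid both routes by changing the spanning set. Multiply
a product of generating fields by a polynomial in the differences of the
variables that clears its poles, and call the result
$\Phi(x_1,\dots,x_k)$. The coefficients of the power series
$\Phi(x_1,\dots,x_k)\one$ span the space, and we put
\[
Y\bigl(\Phi(x_1,\dots,x_k)\one,z\bigr)=\Phi(z+x_1,\dots,z+x_k).
\]
A product of two series $\Phi$ is a third one divided by a polynomial. The
three series in the duality axiom turn out to be the three expansions of
this quotient. So the proof needs no binary products of fields, no Dong's
lemma, no passage from locality to associativity and no analytic
continuation. It gives the theorem at full strength, including the residue
formula and the uniqueness, and it quotes no result about vertex algebras.

Several ingredients are known. Our displayed formula is Huang's motivating
associativity formula with its denominators removed. Products of many
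fields with cleared poles occur in \cite[Proposition 3.3]{H3}, in Li's
notion of compatibility \cite{L2}, which builds on \cite{B}, and in the
polylocal fields of Nikolov \cite{N} and Bakalov and Nikolov \cite{BN}.
Taylor expansion on the diagonal is used in \cite{BK}, \cite{N} and
\cite{L2} to describe the products of two fields.
Lemma~\ref{vacuum} is a form of Goddard's uniqueness theorem \cite{G}.
Our contribution is to use the many-variable Taylor coefficients as the
definition of all vertex operators at once, and to read off the whole
duality axiom from the identity \eqref{factor}.

We also apply the first theorem to the second, which it reduces to the
weak commutativity of two fields coming from the module. Here we state one
convergence assumption that is not listed in \cite{H3}, although the
rationality theorem on which the proof there relies requires it; see
Remark~\ref{convergence}.

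Section 2 fixes the definitions. Section 3 proves the first theorem and
Section 4 the second.

\section{Grading-restricted vertex (super)algebras}

This section recalls the notions of \cite[Section 2]{H3} in the form in
which we use them.

Let $V=\coprod_{n\in\frac12\Z}V_{(n)}$, where $\dim V_{(n)}<\infty$ for all
$n$ and $V_{(n)}=0$ for $n$ sufficiently negative. Write $V'$ for the graded
dual, $\overline V$ for $\prod_n V_{(n)}$ and $L(0)$ for the grading
operator. A vector $u$ of weight $n$ has parity $|u|=2n \bmod 2$.

A \emph{field of weight $h\in\frac12\Z$} is a series
$a(z)=\sum_{n\in\Z}a_nz^{-n-1}$ in which $a_n$ is an operator of weight
$h-n-1$ on $V$. Its parity is $|a|=2h\bmod 2$. For $v\in V$ and $v'\in V'$
we have $a(z)v\in V((z))$ and $\langle v',a(z)v\rangle\in\C[z^{\pm1}]$.
Such a field is the same as an analytic map
$\C^\times\to\operatorname{Hom}(V,\overline V)$ with
\[
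[L(0),a(z)]=z\frac{d}{dz}a(z)+h\,a(z).
\]
Indeed, this equation says that for $v\in V_{(m)}$ and $v'\in V_{(n)}^*$
the single-valued function $\langle v',a(z)v\rangle$ is a multiple of
$z^{n-m-h}$.

\begin{defn}
A \emph{grading-restricted vertex superalgebra} structure on $V$ consists
of a vector $\one\in V_{(0)}$ and a linear map $u\mapsto Y(u,z)$ with the
following properties.
\begin{enumerate}
\item If $u\in V_{(h)}$, then $Y(u,z)$ is a field of weight $h$.
\item $Y(\one,z)=1_V$ and $\lim_{z\to0}Y(u,z)\one=u$.
\item The operator $L(-1)u=\lim_{z\to0}\frac{d}{dz}Y(u,z)\one$ satisfies
\[
\frac{d}{dz}Y(u,z)=Y(L(-1)u,z)=[L(-1),Y(u,z)].
\]
\item (\emph{Duality}) For homogeneous $u_1,u_2\in V$, $v\in V$ and
$v'\in V'$, the series
\begin{gather*}
\langle v',Y(u_1,z_1)Y(u_2,z_2)v\rangle,\qquad
(-1)^{|u_1||u_2|}\langle v',Y(u_2,z_2)Y(u_1,z_1)v\rangle,\\
\langle v',Y(Y(u_1,z_1-z_2)u_2,z_2)v\rangle
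\end{gather*}
converge absolutely to one element of
$A=\C[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}]$ on $|z_1|>|z_2|>0$,
$|z_2|>|z_1|>0$ and $|z_2|>|z_1-z_2|>0$, respectively.
\end{enumerate}
When all weights are integers, $V$ is a \emph{grading-restricted vertex
algebra}.
\end{defn}

Put $z_0=z_1-z_2$. Expansion in the three regions above embeds the ring $A$
in
\[
K_{12}=\C((z_1))((z_2)),\qquad K_{21}=\C((z_2))((z_1)),\qquad
K_{20}=\C((z_2))((z_0)).
\]
The expansions are finite sums of monomials times binomial series, so they
converge absolutely in these regions. Duality therefore says exactly that
the three series are the images of one element of $A$. We say that two
fields $a,b$ \emph{commute} if, for all $v$ and $v'$, the series
$\langle v',a(z_1)b(z_2)v\rangle$ and
$(-1)^{|a||b|}\langle v',b(z_2)a(z_1)v\rangle$ are the images in $K_{12}$
and $K_{21}$ of one element of $A$.

The remaining notions are needed only in Section 4. A \emph{quasi-vertex
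operator (super)algebra} has in addition an operator $L(1)$, lowering
weights by $1$, with $[L(1),L(-1)]=2L(0)$ and
\begin{equation}\label{L1}
[L(1),Y(u,z)]=Y\bigl((L(1)+2zL(0)+z^2L(-1))u,z\bigr).
\end{equation}
Taking $u=\one$ gives $L(1)\one=0$. Modules (always grading-restricted),
intertwining operators, fusion rules, conformal elements and invariant
bilinear forms are as in \cite{FHL} and \cite{H3}. For an invariant form,
distinct weight spaces are orthogonal and $L(1)$ is adjoint to $L(-1)$.
When there is a conformal element, $L(-1)$ and $L(0)$ act on modules as its
modes, as usual. An intertwining operator $\Y$ satisfies the $L(0)$-,
$L(-1)$- and $L(1)$-formulas above, and
\begin{equation}\label{intlocal}
(z_1-z_2)^N\bigl(Y(u,z_1)\Y(w,z_2)-\Y(w,z_2)Y(u,z_1)\bigr)=0
\end{equation}
for even $u$ and some $N$ depending only on $u$ and $w$.

\section{The first construction}

This section proves \cite[Theorem 3.5]{H3}. Let $V$ be a graded space as
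above, let $\one\in V_{(0)}$, and let $\phi^i$, $i\in I$, satisfy the
following conditions.

\begin{enumerate}
\item Each $\phi^i$ is a field of some weight
$\wt\phi^i\in\frac12\Z$.\footnote{Condition 1 is printed in \cite{H3} with
integral weights. We allow half-integers, as the super case requires. There
$|\phi^i|$ is defined as the parity of $\phi^i_{-1}\one$, which agrees with
ours if this vector is nonzero. If it is zero, then
$\phi^i(z)\one=e^{zL(-1)}\phi^i_{-1}\one=0$, and the proof of
Lemma~\ref{vacuum}, in which signs play no role, gives $\phi^i=0$.}
\item Some operator $L(-1)$ on $V$ satisfies $L(-1)\one=0$ and
$[L(-1),\phi^i(z)]=\frac{d}{dz}\phi^i(z)$ for all $i$.
\item No $\phi^i(z)\one$ contains negative powers of $z$.
\item The vectors $\phi^{i_1}_{m_1}\cdots\phi^{i_k}_{m_k}\one$, $k\ge0$,
span $V$.
\item Each series $\langle v',\phi^{i_1}(z_1)\cdots\phi^{i_k}(z_k)v\rangle$
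converges absolutely on $|z_1|>\dots>|z_k|>0$ to a rational function
$R(\langle v',\phi^{i_1}(z_1)\cdots\phi^{i_k}(z_k)v\rangle)$ with poles only
at $z_p=0$ and $z_p=z_q$. The order at $z_p=z_q$ is bounded in terms of
$i_p$ and $i_q$, and the order at $z_p=0$ in terms of $i_p$ and $v$.
\item $R(\langle v',\phi^i(z_1)\phi^j(z_2)v\rangle)
=(-1)^{|\phi^i||\phi^j|}R(\langle v',\phi^j(z_2)\phi^i(z_1)v\rangle)$.
\end{enumerate}

By Condition 5 there is an $N_{ij}\in\N$ such that $(z_1-z_2)^{N_{ij}}$
times the function in Condition 6 is a Laurent polynomial for all $v$ and
$v'$. Hence we have the \emph{weak commutativity}
\begin{equation}\label{local}
(z_1-z_2)^{N_{ij}}\phi^i(z_1)\phi^j(z_2)
=(-1)^{|\phi^i||\phi^j|}(z_1-z_2)^{N_{ij}}\phi^j(z_2)\phi^i(z_1).
\end{equation}
This is our only use of Conditions 5 and 6.

\begin{lemma}\label{vacuum}
A field $a$ that commutes with every $\phi^i$ and satisfies $a(z)\one=0$ is
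zero.
\end{lemma}

\begin{proof}
If $a(z)v=0$, then $\langle v',\phi^i(z_2)a(z_1)v\rangle=0$ for all $v'$,
and so $\langle v',a(z_1)\phi^i(z_2)v\rangle=0$. Thus the kernel of $a(z)$
is stable under all $\phi^i_m$. It contains $\one$, so it is $V$ by
Condition 4.
\end{proof}

For a word $\ii=(i_1,\dots,i_k)$, $k\ge0$, and formal variables
$x=(x_1,\dots,x_k)$, put $|\ii|=\sum_p|\phi^{i_p}|$ and
\[
P_\ii(x)=\prod_{p<q}(x_p-x_q)^{N_{i_pi_q}},\qquad
\Phi_\ii(x)=P_\ii(x)\,\phi^{i_1}(x_1)\cdots\phi^{i_k}(x_k).
\]
By \eqref{local}, the fields in $\Phi_\ii(x)$ may be reordered at the cost
of the usual sign. This has two consequences.

First, let $\jj$ be another word, with variables $y$. Let $\ii\jj$ be the
concatenation and put $Q(x,y)=\prod_{p,q}(x_p-y_q)^{N_{i_pj_q}}$. Then
\begin{equation}\label{factor}
Q(x,y)\,\Phi_\ii(x)\Phi_\jj(y)=\Phi_{\ii\jj}(x,y)
=(-1)^{|\ii||\jj|}\,Q(x,y)\,\Phi_\jj(y)\Phi_\ii(x).
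\end{equation}

Second, any one field can be moved to the right end. So the powers of each
$x_p$ in $\Phi_\ii(x)v$ are bounded below, and $\Phi_\ii(x)\one$ has no
negative powers. In particular, $\Phi_\ii(x)v$ has finitely many terms of
each total degree. The coefficients of $\Phi_\ii(x)$ in total degree $d$
have weight $h_\ii+d$, where $h_\ii=\sum_p\wt\phi^{i_p}-\deg P_\ii$. Hence
$\langle v',\Phi_\ii(x)v\rangle$ is a Laurent polynomial. We may therefore
substitute $z+x=(z+x_1,\dots,z+x_k)$ for $x$ term by term, expanding in
nonnegative powers of $x$. Write
\[
\Phi_\ii(x)\one=\sum_{\alpha\in\N^k}u_{\ii,\alpha}\,x^\alpha,\qquad
\Phi_\ii(z+x)=\sum_{\alpha\in\N^k}\Phi_{\ii,\alpha}(z)\,x^\alpha .
\]
The vector $u_{\ii,\alpha}$ and the field $\Phi_{\ii,\alpha}$ both have
weight $h_\ii+\alpha_1+\dots+\alpha_k$ and parity $|\ii|$. The empty word
gives $\one$ and $1_V$. The word $(i)$ with $\alpha=0$ gives
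$\phi^i_{-1}\one$ and $\phi^i$.

\begin{prop}\label{taylor}
\begin{enumerate}
\item[(a)] The vectors $u_{\ii,\alpha}$ span $V$.
\item[(b)] $[L(-1),\Phi_{\ii,\alpha}(z)]=\frac{d}{dz}\Phi_{\ii,\alpha}(z)$
and $\Phi_{\ii,\alpha}(z)\one=e^{zL(-1)}u_{\ii,\alpha}$.
\item[(c)] For $v\in V$ and $v'\in V'$, the quotient
\[
G=\frac{\langle v',\Phi_{\ii\jj}(z_1+x,z_2+y)v\rangle}{Q(z_1+x,z_2+y)}
\]
lies in $A[[x,y]]$. Its images in $K_{12}[[x,y]]$ and $K_{21}[[x,y]]$ are
\[
\langle v',\Phi_\ii(z_1+x)\Phi_\jj(z_2+y)v\rangle
\quad\text{and}\quad
(-1)^{|\ii||\jj|}\langle v',\Phi_\jj(z_2+y)\Phi_\ii(z_1+x)v\rangle .
\]
In particular, any two of the fields $\Phi_{\ii,\alpha}$ commute.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\lambda$ be a linear functional vanishing on all $u_{\ii,\alpha}$.
The series $\lambda(\phi^{i_1}(x_1)\cdots\phi^{i_k}(x_k)\one)$ is
annihilated by $P_\ii(x)$. It lies in $\C((x_1))\cdots((x_k))$, where
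$P_\ii(x)$ is invertible, so it is zero. By Condition 4, $\lambda=0$.

(b) Since $P_\ii$ depends only on differences, Condition 2 gives
\begin{equation}\label{translation}
[L(-1),\Phi_\ii(x)]=\sum_p\frac{\partial}{\partial x_p}\Phi_\ii(x).
\end{equation}
Substituting $z+x$ for $x$ gives the first formula. Thus the power series
$\Phi_{\ii,\alpha}(z)\one$, whose constant term is $u_{\ii,\alpha}$, solves
$\frac{d}{dz}f=L(-1)f$. This gives the second.

(c) The numerator lies in $A[[x,y]]$. The denominator is a unit there,
because its constant term is a power of $z_1-z_2$. The series
$\langle v',\Phi_\ii(x)\Phi_\jj(y)v\rangle$ has finitely many terms of each
total degree in $y$, and these degrees are bounded below. So the
substitution $x\mapsto z_1+x$, $y\mapsto z_2+y$ can be made term by term,
respects multiplication by $Q$, and gives an element of $K_{12}[[x,y]]$.
Make this substitution in the first equality of \eqref{factor} and divide
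by $Q(z_1+x,z_2+y)$. The second equality is treated in the same way in
$K_{21}[[x,y]]$.
\end{proof}

We now define the vertex operator map by
$Y(u_{\ii,\alpha},z)=\Phi_{\ii,\alpha}(z)$, that is,
\begin{equation}\label{def}
Y(\Phi_\ii(x)\one,z)=\Phi_\ii(z+x).
\end{equation}
To see that this is consistent, take a linear relation among vectors
$u_{\ii,\alpha}$ of one weight. The same combination of the fields
$\Phi_{\ii,\alpha}$ annihilates $\one$ by (b) and commutes with every
$\phi^i$ by (c). So it is zero by Lemma~\ref{vacuum}. By (a), $Y$ is
defined on all of $V$.

\begin{thm}\label{first}
Under Conditions 1--6, $(V,Y,\one)$ is a grading-restricted vertex
superalgebra generated by the vectors $\phi^i_{-1}\one$. It is the only
such structure on $V$ with vacuum $\one$ and
$Y(\phi^i_{-1}\one,z)=\phi^i(z)$ for all $i$. Its vertex operators are
given by Huang's formula
\begin{multline}\label{residue}
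\langle v',Y(\phi^{i_1}_{m_1}\cdots\phi^{i_k}_{m_k}\one,z)v\rangle\\
=\res_{x_1=0}\cdots\res_{x_k=0}\,x_1^{m_1}\cdots x_k^{m_k}\,
R(\langle v',\phi^{i_1}(z+x_1)\cdots\phi^{i_k}(z+x_k)v\rangle).
\end{multline}
\end{thm}

\begin{proof}
By construction $Y$ preserves weights, $Y(\one,z)=1_V$ and
$Y(\phi^i_{-1}\one,z)=\phi^i(z)$. So the vectors $\phi^i_{-1}\one$ generate
by Condition 4. Proposition~\ref{taylor}(b) gives
$Y(u,z)\one=e^{zL(-1)}u$ and $[L(-1),Y(u,z)]=\frac{d}{dz}Y(u,z)$. Applying
\eqref{translation} to $\one$ and using \eqref{def} gives
$Y(L(-1)u,z)=\frac{d}{dz}Y(u,z)$. This proves every axiom except duality.

For duality we may take $u_1=u_{\ii,\alpha}$ and $u_2=u_{\jj,\beta}$. By
Proposition~\ref{taylor}(c), the two products are expansions of the
coefficient of $x^\alpha y^\beta$ in $G$. For the iterate, apply
\eqref{factor} to $\one$, replace $x$ by $z_0+x$, and use \eqref{def} for
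the word $\ii\jj$:
\begin{align*}
Q(z_0+x,y)\,\langle v',Y(\Phi_\ii(z_0+x)\Phi_\jj(y)\one,z_2)v\rangle
&=\langle v',Y(\Phi_{\ii\jj}(z_0+x,y)\one,z_2)v\rangle\\
&=\langle v',\Phi_{\ii\jj}(z_2+z_0+x,z_2+y)v\rangle .
\end{align*}
This is an identity in $K_{20}[[x,y]]$, where $z_2+z_0=z_1$ and
$Q(z_0+x,y)=Q(z_1+x,z_2+y)$. So
$\langle v',Y(\Phi_\ii(z_0+x)\Phi_\jj(y)\one,z_2)v\rangle$ is the image of
$G$. Its coefficient of $x^\alpha y^\beta$ is
$\langle v',Y(Y(u_1,z_0)u_2,z_2)v\rangle$, and duality follows.

Next fix $z\in\C^\times$ and divide \eqref{def} by $P_\ii(x)=P_\ii(z+x)$ in
$\C((x_1))\cdots((x_k))$:
\[
\langle v',Y(\phi^{i_1}(x_1)\cdots\phi^{i_k}(x_k)\one,z)v\rangle
=\frac{\langle v',\Phi_\ii(z+x)v\rangle}{P_\ii(z+x)} .
\]
The right side is the rational function in \eqref{residue}, expanded at $0$
first in $x_k$, then in $x_{k-1}$, and so on. Its coefficient of
$x_1^{-m_1-1}\cdots x_k^{-m_k-1}$ is the iterated residue in
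\eqref{residue}.

Finally, let $\widetilde Y$ be another structure as in the statement. Its
operator $\widetilde L(-1)$ annihilates $\one$ and has the same brackets
with the $\phi^i$ as $L(-1)$, so it equals $L(-1)$ by Condition 4. Hence
$\widetilde Y(u,z)\one=e^{zL(-1)}u$. For homogeneous $u$, the field
$\widetilde Y(u,z)-Y(u,z)$ therefore annihilates $\one$, and it commutes
with every $\phi^i$ by duality. It is zero by Lemma~\ref{vacuum}.
\end{proof}

The same argument proves \cite[Corollary 3.6]{H3}.

\begin{cor}\label{cor}
Theorem~\ref{first} holds with Conditions 5 and 6 replaced by
\eqref{local}.
\end{cor}

\begin{proof}
Only \eqref{local} was used. The rational function in \eqref{residue} still
exists, because in $\C((x_1))\cdots((x_k))$ we have
$\langle v',\phi^{i_1}(x_1)\cdots\phi^{i_k}(x_k)v\rangle
=\langle v',\Phi_\ii(x)v\rangle/P_\ii(x)$.
\end{proof}

\begin{rema}
The proof in \cite{DK} and ours share Goddard's argument and the use of
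translation covariance. The rest of that route consists of the $n$th
products and their properties, Dong's lemma, the closure under iterated
products, and the later derivation of associativity. Here all of this is
replaced by dividing \eqref{factor} by $Q$ in three rings. The reason is
that $\Phi_\ii(x)$ has no poles on the diagonals, so that its Taylor
expansion involves no choice of region or of bracketing.
\end{rema}

\section{The second construction}

We now apply Corollary~\ref{cor} to \cite[Theorem 4.1]{H3}. Let $V$ be a
simple quasi-vertex operator algebra, and let $W$ be an irreducible
$V$-module graded by $\Z$ or by $\Z+\frac12$. Put $\epsilon=1$ in the first
case and $\epsilon=-1$ in the second. Huang's hypotheses are as follows.

\begin{enumerate}
\item[(A)] Every $V$-module is $\R$-graded and completely reducible.
\item[(B)] For intertwining operators $\Y_1,\Y_2$ of types
$\binom{W_4}{W_1W_5}$, $\binom{W_5}{W_2W_3}$, there are a module $M$ and
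intertwining operators $\Y_3,\Y_4$ of types $\binom{W_4}{MW_3}$,
$\binom{M}{W_1W_2}$ such that
\[
\langle w_4',\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle
=\langle w_4',\Y_3(\Y_4(w_1,z_1-z_2)w_2,z_2)w_3\rangle
\]
for all vectors whenever $|z_1|>|z_2|>|z_1-z_2|>0$. The two sides converge
absolutely on $|z_1|>|z_2|>0$ and $|z_2|>|z_1-z_2|>0$, respectively.
\item[(C)] For irreducible $M$, the fusion rule $N_{WW}^M$ is $1$ if
$M\cong V$ and $0$ otherwise.
\item[(D)] $V$ and $W$ carry nondegenerate symmetric invariant bilinear
forms.
\end{enumerate}

Let $V_e=V\oplus W$, with $L(0)$ and $L(\pm1)$ acting on each summand.
Extend the vertex operators of $V$ on $V$ and $W$ to a map $Y$ on $V_e$ by
\begin{align}
Y(w,z)v&=e^{zL(-1)}Y(v,-z)w,\label{wv}\\
(v,Y(w_1,z)w_2)&=\bigl(Y(e^{zL(1)}e^{\pi iL(0)}z^{-2L(0)}w_1,z^{-1})v,
w_2\bigr),\label{ww}
\end{align}
where $v\in V$, $w,w_1,w_2\in W$ and $Y(w_1,z)w_2$ takes values in $V$.
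We quote two standard facts \cite[Sections 5.4 and 5.5]{FHL}; see
\cite{HLZ} for the case without a conformal element. If $\Y$ is an
intertwining operator of type $\binom{W_3}{W_1W_2}$ with integral powers of
$z$, then $w_2\otimes w_1\mapsto e^{zL(-1)}\Y(w_1,-z)w_2$ is one of type
$\binom{W_3}{W_2W_1}$. Also, \eqref{ww} is an intertwining operator of type
$\binom{V}{WW}$. Thus all four components of $Y$ are intertwining
operators, and they have integral powers of $z$.

We make the following convergence assumption explicit.

\begin{enumerate}
\item[(E)] For $w_1,w_2\in W$, $b\in V_e$ and $b'\in V_e'$, the series
$\langle b',Y(w_1,z_1)Y(w_2,z_2)e^{z_3L(-1)}b\rangle$ converges absolutely
on $|z_1|>|z_2|>|z_3|>0$.
\end{enumerate}

\begin{rema}\label{convergence}
Condition (E) is not listed in \cite{H3}. The proof there does not
establish rationality but quotes it from earlier work, and the relevant
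theorem, stated in \cite[Section 1]{H1}, has this convergence as a
hypothesis. Since $e^{z_3L(-1)}b=Y(b,z_3)\one$, (E) is a case of the
convergence of products of three intertwining operators. This is an axiom
for intertwining operator algebras, and it is proved together with (B) under
the finiteness conditions of \cite{H2}. We do not know whether (E) follows
from (A)--(D), and we do not claim the theorem without it. The difficulty is
that the regions reached from (B) by skew-symmetry all miss the points with
$|z_1|=|z_2|=|z_1-z_2|$.
\end{rema}

\begin{thm}\label{second}
Under (A)--(E), $(V_e,Y,\one,L(1))$ is a quasi-vertex operator algebra if
$\epsilon=1$ and a quasi-vertex operator superalgebra if $\epsilon=-1$.
A conformal element of $V$ is also one of $V_e$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{skew}
e^{zL(-1)}Y(w_2,-z)w_1=\epsilon\,Y(w_1,z)w_2\qquad(w_1,w_2\in W).
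\end{equation}
By (D) there is a vector $w\in W$ of lowest weight $h$ with $(w,w)\ne0$.
Then \eqref{ww} gives $(\one,Y(w,z)w)=e^{\pi ih}z^{-2h}(w,w)\neq0$. By (C),
\eqref{skew} therefore holds with some constant in place of $\epsilon$. Take
$w_1=w_2=w$ and pair with $\one$. Since $L(1)\one=0$, the constant is
$(-1)^{2h}=\epsilon$.

Next let $w_1,w_2\in W$ be homogeneous, and choose $N\in\N$ so that
$z^NY(w_1,z)w_2$ has no negative powers. We claim that
\begin{equation}\label{wwlocal}
(z_1-z_2)^NY(w_1,z_1)Y(w_2,z_2)=\epsilon\,(z_1-z_2)^NY(w_2,z_2)Y(w_1,z_1).
\end{equation}
Let $X$ be $V$ or $W$, and take homogeneous $b\in X$ and $b'\in X'$. By
homogeneity it suffices to show that
\begin{align*}
f(t)&=(1-t)^N\langle b',Y(w_1,1)Y(w_2,t)b\rangle &&(0<|t|<1),\\
g(t)&=\epsilon\,(1-t)^N\langle b',Y(w_2,t)Y(w_1,1)b\rangle &&(|t|>1)
\end{align*}
have the same Laurent coefficients.

Apply (B) to the product on $X$ of two fields coming from $W$. By (A) and
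(C), the operator $\Y_4$ is \eqref{ww} followed by a module map $V\to M$.
Absorbing this map into $\Y_3$ gives an intertwining operator $\Y$ of type
$\binom{X}{VX}$. It has integral powers, since the weights of $X$ differ by
integers. Wherever $f$ or $g$ is defined in the disc $|t-1|<\frac12$, we get
\begin{align*}
f(t)&=(1-t)^N\langle b',\Y(Y(w_1,1-t)w_2,t)b\rangle,\\
g(t)&=\epsilon\,(1-t)^N\langle b',\Y(Y(w_2,t-1)w_1,1)b\rangle .
\end{align*}
Both right sides are holomorphic on the whole disc, by the choice of $N$
and \eqref{skew}. They have the same Taylor series at $t=1$, by
\eqref{skew} and the formal identity
$\Y(e^{z_0L(-1)}u,z_2)=\Y(u,z_2+z_0)$ with $z_0=1-t$ and $z_2=t$. So $f$ and
$g$ have a common holomorphic extension to this disc.

To pass the other points of the unit circle we translate, as in \cite{H1}.
By (E), the function
\[
F(s,t)=\langle b',e^{-sL(-1)}Y(w_1,1+s)Y(w_2,t+s)e^{sL(-1)}b\rangle
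\]
is holomorphic on $|1+s|>|t+s|>|s|$; note that $b'\circ e^{-sL(-1)}$ is a
polynomial in $s$ with coefficients in $X'$. The $L(-1)$-derivative property
gives $\partial F/\partial s=0$. For $\frac23<|t|<1$ the segment
$0\le s\le\frac13$ lies in the domain, so $f(t)=(1-t)^NF(\frac13,t)$. The
right side is holomorphic on $\frac13<|t+\frac13|<\frac43$, which contains
every point of the unit circle except $1$. Thus $f$ has no singular point on
the unit circle, and its Laurent series converges on $0<|t|<1+\delta$ for
some $\delta>0$. On $1<|t|<1+\delta$ it agrees with $g$ near $t=1$, and
hence everywhere. This proves \eqref{wwlocal}.

Now let $a$ run through homogeneous bases of $V$ and $W$, and put
$\phi^a(z)=Y(a,z)$. Conditions 1 and 2 hold because the components of $Y$
are intertwining operators. Conditions 3 and 4 hold because
$\phi^a(z)\one=e^{zL(-1)}a$. Weak commutativity is \eqref{intlocal} if one
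of the two vectors lies in $V$, and \eqref{wwlocal} otherwise.
Corollary~\ref{cor} gives a grading-restricted vertex (super)algebra
structure on $V_e$. Its vertex operator map sends $a=\phi^a_{-1}\one$ to
$\phi^a(z)$, so it is $Y$. Formula \eqref{L1} holds for each component of
$Y$, and the axioms for a conformal element involve only the action of $V$
on $V$ and $W$.
\end{proof}

\begin{rema}
Building such an extension by checking locality is the approach of Dolan,
Goddard and Montague \cite{DGM}. For a version of Theorem~\ref{second} in
vertex tensor categories, see \cite{CKL}. The proof in \cite{H3} verifies
associativity case by case and has to identify $\Y$ exactly, by computing a
scalar. Above we needed only the $L(-1)$-derivative property of $\Y$,
because Theorem~\ref{first} supplies the associativity.
\end{rema}

\begin{thebibliography}{FKRW}

\bibitem[BK]{BK} B. Bakalov and V. G. Kac, Twisted modules over lattice
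vertex algebras, in: \emph{Lie Theory and Its Applications in Physics V},
World Scientific, 2004, 3--26; arXiv:math/0402315.

\bibitem[BN]{BN} B. Bakalov and N. M. Nikolov, Jacobi identity for vertex
algebras in higher dimensions, \emph{J. Math. Phys.} \textbf{47} (2006),
053505; arXiv:math-ph/0601012.

\bibitem[B]{B} R. E. Borcherds, Vertex algebras, in: \emph{Topological Field
Theory, Primitive Forms and Related Topics}, Progr. Math. 160,
Birkh\"auser, 1998, 35--77.

\bibitem[CKL]{CKL} T. Creutzig, S. Kanade and A. R. Linshaw, Simple current
extensions beyond semi-simplicity, \emph{Commun. Contemp. Math.}
\textbf{22} (2020), 1950001; arXiv:1511.08754.

\bibitem[DK]{DK} A. De Sole and V. G. Kac, Finite vs affine $W$-algebras,
\emph{Japan. J. Math.} \textbf{1} (2006), 137--261; arXiv:math-ph/0511055.

\bibitem[DGM]{DGM} L. Dolan, P. Goddard and P. Montague, Conformal field
theory of twisted vertex operators, \emph{Nucl. Phys.} \textbf{B338}
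(1990), 529--601.

\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul and W. Wang,
$\mathcal W_{1+\infty}$ and $\mathcal W(\mathfrak{gl}_N)$ with central
charge $N$, \emph{Comm. Math. Phys.} \textbf{170} (1995), 337--357.

\bibitem[FHL]{FHL} I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math.
Soc.} \textbf{104} (1993), no. 494.

\bibitem[G]{G} P. Goddard, Meromorphic conformal field theory, in:
\emph{Infinite-Dimensional Lie Algebras and Groups}, World Scientific,
1989, 556--587.

\bibitem[H1]{H1} Y.-Z. Huang, Generalized rationality and a ``Jacobi
identity'' for intertwining operator algebras, \emph{Selecta Math.}
\textbf{6} (2000), 225--267; arXiv:q-alg/9704008.

\bibitem[H2]{H2} Y.-Z. Huang, Differential equations and intertwining
operators, \emph{Commun. Contemp. Math.} \textbf{7} (2005), 375--400.

\bibitem[H3]{H3} Y.-Z. Huang, Two constructions of grading-restricted vertex
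(super)algebras, \emph{J. Pure Appl. Algebra} \textbf{220} (2016),
3628--3649; arXiv:1507.06098.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor
category theory, II: Logarithmic formal calculus and properties of
logarithmic intertwining operators, arXiv:1012.4196.

\bibitem[K]{K} V. G. Kac, \emph{Vertex Algebras for Beginners}, 2nd ed.,
Univ. Lecture Ser. 10, Amer. Math. Soc., 1998.

\bibitem[L1]{L1} H. Li, Local systems of vertex operators, vertex
superalgebras and modules, \emph{J. Pure Appl. Algebra} \textbf{109}
(1996), 143--195.

\bibitem[L2]{L2} H. Li, Nonlocal vertex algebras generated by formal vertex
operators, \emph{Selecta Math.} \textbf{11} (2005), 349--397;
arXiv:math/0502244.

\bibitem[MP]{MP} A. Meurman and M. Primc, Annihilating fields of standard
modules of $\mathfrak{sl}(2,\C)^{\sim}$ and combinatorial identities,
\emph{Mem. Amer. Math. Soc.} \textbf{137} (1999), no. 652.

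\bibitem[N]{N} N. M. Nikolov, Vertex algebras in higher dimensions and
globally conformal invariant quantum field theory, \emph{Comm. Math. Phys.}
\textbf{253} (2005), 283--322; arXiv:hep-th/0307235.

\end{thebibliography}

\end{document}
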